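\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{reduction}{Reduction Rule}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\opd}{\mathsf{opd}}
\newcommand{\OPD}{\textsc{Outerplanar Deletion}}
\newcommand{\FVS}{\textsc{Feedback Vertex Set}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP/poly}}

\title{Preprocessing for Outerplanar Vertex Deletion:\\
An Optimal Quadratic Kernel and a Subquadratic Vertex Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

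\begin{document}
\maketitle

\begin{abstract}
The \OPD{} problem asks whether a given graph becomes outerplanar after
deleting at most $k$ vertices. Donkers, Jansen, and W\l{}odarczyk gave a kernel
with $\Oh(k^4)$ vertices and edges, and asked whether the gap to the known
lower bound, which excludes exponents below two, can be narrowed.

We close this gap. We reduce any instance in polynomial time to a minor with
$\Oh(k^2)$ vertices and edges, without increasing $k$. The number of edges is
optimal up to a constant factor unless $\collapse$. The same argument shows that
the largest minor-minimal graphs with outerplanar deletion number above $k$ have
$\Theta(k^2)$ vertices and edges. Finally, if the parameter may grow and the
output need not be a minor, the number of vertices can be made subquadratic: we
give a deterministic kernel with $\Ot(k^{5/3})$ vertices and $\Ot(k^2)$ edges.
\end{abstract}

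\section{Introduction}

\paragraph{Background and Motivation}
A kernelization, or kernel, for a parameterized problem is a polynomial-time
algorithm that replaces an instance with parameter $k$ by an equivalent instance
whose size and parameter are bounded in terms of $k$. Once a problem is known to
have a kernel of polynomial size, the next task is to find the best polynomial.

This task is largely open for the problems of deleting $k$ vertices to destroy
all minors from a fixed finite family $\mathcal F$. Fomin, Lokshtanov, Misra, and
Saurabh~\cite{FLMS} obtained a polynomial kernel whenever $\mathcal F$ has a
planar member, and the exponent has to depend on $\mathcal F$ unless
$\collapse$~\cite{GJLS}. Sharp bounds are known for few families.
Thomass\'e~\cite{Tho} gave a quadratic kernel for \FVS, and Fomin et
al.~\cite{FLMPS} obtained size $\Oh(k^2\log^{3/2}k)$ when the forbidden minor
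consists of two vertices joined by parallel edges. Lochet and Sharma~\cite{LS}
showed that for deletion to $K_{2,p}$-minor-free graphs the exponent can be made
independent of $p$, and Schols~\cite{Sch} gave an explicit kernel for deletion to
treewidth two. A recent preprint~\cite{FVS} shows that \FVS{} has kernels with
$\Ot(k^{5/3})$ vertices if the parameter may increase, but has no compression
into $o(k^2\log k)$ bits unless $\collapse$. Here $\Ot$ hides polylogarithmic
factors.

Our subject is \OPD, the case $\mathcal F=\{K_4,K_{2,3}\}$. Donkers, Jansen, and
W\l{}odarczyk~\cite{DJW} reduced any instance to a minor with $\Oh(k^4)$ vertices
and edges. This is the best published bound that we know of. They pointed out
that kernels with $\Oh(k^{2-\varepsilon})$ bits would imply $\collapse$, by a
theorem of Dell and van Melkebeek~\cite{DvM}, and left the gap between the
exponents two and four as an open problem.

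\paragraph{Results}
We write $\opd(G)$ for the least number of vertices whose deletion makes $G$
outerplanar. Our main theorem lowers the exponent to two and keeps the other
guarantees in the main theorem of~\cite{DJW}.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that transforms any instance
$(G,k)$ of \OPD{} into an equivalent instance $(G',k')$ in which $k'\le k$ and
$G'$ is a minor of $G$ with $\Oh(k^2)$ vertices and edges. Whenever
$\opd(G)\le k$, the output satisfies $\opd(G)-\opd(G')=k-k'$.
\end{theorem}

The lower bound of~\cite{FVS} transfers by a simple reduction, so neither the
number of edges nor the resulting bound of $\Oh(k^2\log k)$ bits can be improved
by more than a constant factor.

\begin{proposition}\label{prop:lower}
Unless $\collapse$, \OPD{} has no deterministic kernel with $o(k^2)$ edges and no
deterministic polynomial-time compression into $o(k^2\log k)$ bits.
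\end{proposition}

Call $G$ a \emph{$k$-obstruction} if it is minor-minimal subject to $\opd(G)>k$.
The bound of $\Oh(k^4)$ on the size of these graphs from~\cite{DJW} can now be
replaced by one that is unconditionally tight.

\begin{corollary}\label{cor:obs}
For $k\ge1$, every $k$-obstruction has maximum degree at most $46(k+1)$ and has
$\Oh(k^2)$ vertices and edges. Some $k$-obstruction has $k+2+3\binom{k+2}{2}$
vertices.
\end{corollary}

Proposition~\ref{prop:lower} leaves room for fewer vertices. Our second theorem
reaches the vertex bound that~\cite{FVS} obtains for \FVS, while the number of
edges stays within a polylogarithmic factor of the optimum. Its output is in
general not a minor of the input, and its parameter may exceed $k$.

\begin{theorem}\label{thm:sub}
\OPD{} has a deterministic kernel with $\Ot(k^{5/3})$ vertices and $\Ot(k^2)$
edges.
\end{theorem}

\paragraph{Techniques}
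Like~\cite{DJW}, we start from an approximate solution $X$, bound its
neighborhood, and shrink the outerplanar parts that remain. The first and last
steps are taken from that paper. Our contribution is one reduction rule that
brings the degree of each $x\in X$ down to $\Oh(k)$.

Let $Y$ be a solution of size $\Oh(k)$ that avoids $x$. The expansion arguments
of~\cite{Tho,FLMPS} match vertices of $Y$ to components of $G-Y-x$ and compare a
given solution with one that deletes $x$ and the matched vertices. This bounds
the number of components adjacent to $x$. In an outerplanar graph, however, $x$
can have a long fan of neighbors in a single component. We cut such fans into
segments and match $Y$ to the segments. The difficulty is that a deletion inside
a segment may still be needed after $x$ and the matched vertices are gone,
because the segment links two other parts of the graph. Our exchange lemma
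(Lemma~\ref{lem:exchange}) shows that half of these deletions can nevertheless be
saved, if the other half are moved to suitably chosen ends of their segments.

For Theorem~\ref{thm:sub} we describe the solutions of the quadratic kernel by a
Boolean circuit with additional constraints on pairs of nodes. These constraints
cost edges but no vertices. We split the graph into $\Oh(k^{5/3})$ small regions
and show that a solution can be verified by reading only $\Oh(k)$ of them in
full. Each other region is summarized by a gadget of constant size, or is shown
to be harmless by a double count. This part is motivated by~\cite{FVS} but uses
no result from it. We claim no novelty for the general encoding tools in
Section~\ref{sec:tools}. The table look-up follows the expander-based batch codes
of Ishai et al.~\cite{IKOS}, related encodings of look-ups appear in~\cite{KPS},
and Tsur~\cite{Tsur} also passes through a verifying circuit to obtain kernels.

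\paragraph{Organization}
Section~\ref{sec:prelim} collects notation and the results we use
from~\cite{DJW}. Section~\ref{sec:degree} presents the reduction rule.
Section~\ref{sec:encoding} contains the encoding and is needed only for
Theorem~\ref{thm:sub}. The results stated above are derived in
Section~\ref{sec:wrap}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graph theory}
Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. We write $G-S$ for the
deletion of a vertex set and $G\setminus e$ for the deletion of an edge. For a
vertex set $C$, the set $N_G(C)$ consists of the vertices outside $C$ with a
neighbor in $C$, and $N_G[C]=C\cup N_G(C)$. We call $C$ connected if $G[C]$ is
connected. A \emph{solution} for $G$ is a vertex set $S$, of any size, such that
$G-S$ is outerplanar. Instances $(G,k)$ and $(G',k')$ are \emph{equivalent} if
$\opd(G)\le k$ holds exactly when $\opd(G')\le k'$.

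\paragraph{Structural properties of outerplanar graphs}
The outerplanar graphs are those without a $K_4$ or $K_{2,3}$ minor. They have
treewidth at most two, are $3$-colorable, have at most twice as many edges as
vertices, and can be recognized in linear time~\cite{Mit}. Since both forbidden
minors are $2$-connected, we have the following.

\begin{observation}\label{obs:one}
The union of two outerplanar graphs with at most one common vertex is
outerplanar.
\end{observation}

A linear order of the vertices of a graph is \emph{non-crossing} if there are no
edges $ac$ and $bd$ with $a<b<c<d$. A graph is outerplanar if and only if it has
such an order~\cite{BK}, and one can be found in polynomial time. Cyclic shifts
and reversals of non-crossing orders are non-crossing, so any vertex can be put
first.

\begin{observation}\label{obs:cut}
Fix a non-crossing order of $H$ that starts with $x$, and let $v\in N_H(x)$. Every
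path in $H-x$ from a vertex smaller than $v$ to a vertex larger than $v$
contains~$v$.
\end{observation}

Indeed, an edge of $H-x$ that jumps over $v$ would cross $xv$. We also need to
glue graphs at two vertices.

\begin{lemma}\label{lem:two}
Let $H_1,H_2$ be graphs with exactly two common vertices $\ell,r$. Suppose that
for $i=1,2$, adding to $H_i$ a new vertex adjacent to $\ell$ and $r$ gives an
outerplanar graph. Then $H_1\cup H_2$ is outerplanar.
\end{lemma}
\begin{proof}
Let $x$ be the vertex added to $H_i$. Up to shifting and reversing, a
non-crossing order of the resulting graph reads $x,\alpha,\ell,\beta,r,\gamma$
for possibly empty sequences $\alpha,\beta,\gamma$. By
Observation~\ref{obs:cut}, each edge of $H_i$ lies within one of the sets
$\alpha\cup\{\ell\}$, $\beta\cup\{\ell,r\}$, and $\gamma\cup\{r\}$.

Consider the order $\ell,\alpha,\beta,\gamma,r$. On each of the three sets it
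agrees with the old order up to a cyclic shift, so edges within the same set do
not cross. Edges from different sets do not cross either. Thus $H_i$ has a
non-crossing order of the form $\ell,\sigma_i,r$. The sequence $\ell,\sigma_1,r$
followed by the reverse of $\sigma_2$ is a non-crossing order of $H_1\cup H_2$.
\end{proof}

\paragraph{Tools from the quartic kernel}
The next five statements are from~\cite{DJW}, with section numbers referring to
the arXiv version. The approximation algorithm is due to Gupta et
al.~\cite{GLLMW}, and its ratio was worked out in~\cite{DJW}.

\begin{lemma}[{\cite[Section 3.1]{DJW}}]\label{lem:apx}
Each of the following can be done in deterministic polynomial time.
\begin{enumerate}
\item Given $G$, find a solution of size at most $40\cdot\opd(G)$.
\item Given $G$, $k$, and $x$ such that $G-x$ is outerplanar, either find a
solution of size at most $3k$ that avoids $x$, or report correctly that every
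solution of size at most $k$ contains $x$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Section 3.1]{DJW}}]\label{lem:count}
Let $H$ be outerplanar and $Q\subseteq V(H)$. A family of disjoint connected
subsets of $V(H)\setminus Q$, each with at least two neighbors in $Q$, has at most
$4|Q|$ members.
\end{lemma}

In~\cite{DJW} this is stated for bipartite graphs. The form above follows by
contracting each set.

\begin{lemma}[{\cite[Section 3.2]{DJW}}]\label{lem:lca}
Given an outerplanar graph $H$ and $Z_0\subseteq V(H)$, one can find in polynomial
time a set $Z\supseteq Z_0$ with $|Z|\le6|Z_0|$ such that $|N_H(C)|\le4$ for every
component $C$ of $H-Z$.
\end{lemma}

\begin{lemma}[{\cite[Section 3.3]{DJW}}]\label{lem:fan}
Let $x\in V(G)$ and let $P$ be an induced $(v_1,v_5)$-path in $G-x$ on which the
neighbors of $x$ are exactly $v_1,\dots,v_5$, in this order. Let $C$ be the
component of $G-\{x,v_1,v_5\}$ that contains the interior of $P$. If $G[N_G[C]]$
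is outerplanar, then $\opd(G\setminus xv_3)=\opd(G)$.
\end{lemma}

\begin{lemma}[{\cite[Section 5]{DJW}}]\label{lem:prot}
Let $c_0=25\cdot6288$. Given a graph $G$ and a connected set $C$ such that
$|C|>c_0$, $|N_G(C)|\le4$, and $G[N_G[C]]$ is outerplanar, one can find in
polynomial time a proper minor $G'$ of $G$ with $\opd(G')=\opd(G)$.
\end{lemma}

\section{Reducing the degree of a vertex}\label{sec:degree}

The goal of this section is to show that if $Y$ is a solution avoiding $x$, then
all but $46|Y|$ edges at $x$ can be removed without changing $\opd(G)$.

\subsection{The exchange lemma}

Suppose that we attach $m$ parts to an outerplanar graph, each at $x$ and at two
neighbors of $x$. Deleting $x$ and one attachment vertex per part clearly repairs
the graph. The next lemma says that $x$ and $\lfloor m/2\rfloor$ further vertices
are enough.

\begin{lemma}\label{lem:exchange}
Let $H$ be a graph, $x\in V(H)$, and let $C_1,\dots,C_m$ be disjoint subsets of
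$V(H)\setminus\{x\}$. Put $H_0=H-\bigcup_iC_i$, and let
$\ell_1,r_1,\dots,\ell_m,r_m$ be distinct neighbors of $x$ in $H_0$ with
$N_H(C_i)\subseteq\{x,\ell_i,r_i\}$ for all $i$. If $H_0$ and all the graphs
$H[C_i\cup\{x,\ell_i,r_i\}]$ are outerplanar, then $H-x-T$ is outerplanar for some
set $T$ with $|T|\le\lfloor m/2\rfloor$.
\end{lemma}
\begin{proof}
Fix a non-crossing order of $H_0$ that starts with $x$. After renaming we have
$\ell_i<r_i$ for all $i$ and $\ell_1<\dots<\ell_m$. Let
$T=\{\ell_i: i\text{ is even}\}$, and for $0\le j\le m$ let
\[
F_j=H-x-T-(C_1\cup\dots\cup C_j).
\]
We show by downward induction that every $F_j$ is outerplanar; the case $j=0$ is
the lemma. The graph $F_m$ is a subgraph of $H_0$. Suppose that $j\ge1$ and $F_j$
is outerplanar. We have $F_{j-1}=F_j\cup J$ for the outerplanar graph
$J=H[(C_j\cup\{\ell_j,r_j\})\setminus T]$. If $j$ is even, then $F_j$ and $J$ share
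only $r_j$, and Observation~\ref{obs:one} applies.

Let $j$ be odd, and let $K$ be the component of $F_j$ containing $\ell_j$. We claim
that $K$ is a subgraph of $H_0-x$. This is clear for $j=m$. For $j<m$, let $D$ be
the set of vertices of $F_m$ that are smaller than $\ell_{j+1}$. Since
$\ell_{j+1}\in T$, Observation~\ref{obs:cut} shows that no edge of $F_m$ leaves
$D$. For $i>j$ the set $C_i$ has no neighbor in $D$, as
$\ell_{j+1}\le\ell_i<r_i$. So no edge of $F_j$ leaves $D$. Since $\ell_j\in D$, the
claim follows.

If $r_j\in V(K)$, then $K\cup J$ is outerplanar by Lemma~\ref{lem:two}, because
$x$ can serve as the new vertex for both $K$ and $J$. If $r_j$ lies in another
component $K'$ of $F_j$, then $K\cup J\cup K'$ is outerplanar by two applications
of Observation~\ref{obs:one}. In both cases the remaining components of $F_{j-1}$
are components of $F_j$, so $F_{j-1}$ is outerplanar.
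\end{proof}

\subsection{Cutting a fan into pieces}

Let $Y$ be a solution for $G$ and let $x\in V(G)\setminus Y$. Fix a non-crossing
order of $G-Y$ that starts with $x$. We define vertex sets called \emph{pieces}.
Each piece has zero or two \emph{ends}, and a \emph{spare edge} that joins it to
$x$. Consider a component $K$ of $G-Y-x$ that contains $d\ge1$ neighbors of $x$.

If $d\le4$, then $V(K)$ is a piece without ends. Its spare edge is any edge from
$x$ to $K$.

If $d\ge5$, list the neighbors of $x$ in $K$ in increasing order and take
$\lfloor d/5\rfloor$ disjoint groups of five consecutive ones. For a group
$v_1<\dots<v_5$, let $P$ be a shortest $(v_1,v_5)$-path in $K$. This path is
induced in $G$. By Observation~\ref{obs:cut}, its interior lies strictly between
$v_1$ and $v_5$, and it visits $v_1,\dots,v_5$ in this order. Hence it contains no
other neighbor of $x$. The component of $K-\{v_1,v_5\}$ containing the interior of
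$P$ is a piece, with ends $v_1,v_5$ and spare edge $xv_3$. We call such a piece a
\emph{segment}. Again by Observation~\ref{obs:cut}, the whole segment lies
strictly between its ends.

Since $\lfloor d/5\rfloor\ge d/9$ for $d\ge5$, the construction gives the
following.

\begin{observation}\label{obs:pieces}
There are at least $\deg_{G-Y}(x)/9$ pieces. Each piece is connected, and its
neighborhood in $G-Y$ consists of $x$ and its ends. All ends are adjacent to $x$.
The sets formed by a piece together with its ends are pairwise disjoint. In
particular, no edge joins two pieces.
\end{observation}

\subsection{Finding an irrelevant edge}

\begin{reduction}\label{rule}
Let $Y$ be a solution for $G$, let $x\in V(G)\setminus Y$, and construct the pieces
as above. Suppose that there are a possibly empty set $A\subseteq Y$ and
$5|A|+1$ distinct pieces $C_0$ and $C_{a,i}$, for $a\in A$ and $i\in[5]$, such that
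\begin{enumerate}
\item each $C_{a,i}$ is adjacent to $a$, and
\item none of these $5|A|+1$ pieces has a neighbor in $Y\setminus A$.
\end{enumerate}
Then remove the spare edge of $C_0$.
\end{reduction}

\begin{lemma}[Safeness]\label{lem:safe}
If Reduction Rule~\ref{rule} removes the edge $e$, then
$\opd(G\setminus e)=\opd(G)$.
\end{lemma}
\begin{proof}
Let $S$ be a solution for $G\setminus e$. It suffices to prove $\opd(G)\le|S|$. If
$x\in S$, then $S$ is a solution for $G$, so assume $x\notin S$.

\emph{Case 1: $A\subseteq S$.} The neighborhood of $C_0$ in $G-A$ consists of $x$
and the ends of $C_0$. Together with this neighborhood, $C_0$ induces a subgraph of
the outerplanar graph $G-Y$. If $C_0$ has no ends, then $G-S$ is the union of the
outerplanar graphs $G-(S\cup C_0)$ and $G[(C_0\setminus S)\cup\{x\}]$. They share
only $x$, so $S$ is a solution for $G$. If $C_0$ is a segment, then
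Lemma~\ref{lem:fan} applies in $G-A$ and yields
\[
\opd(G)\le|A|+\opd(G-A)=|A|+\opd((G-A)\setminus e)\le|A|+|S\setminus A|=|S|.
\]

\emph{Case 2: $t:=|A\setminus S|\ge1$.} Let $\mathcal H$ be the family of pieces
$C_{a,i}$ with $a\in A\setminus S$ that intersect $S$, and let $h=|\mathcal H|$. For
$a\in A\setminus S$, the five pieces $C_{a,i}$ are connected and adjacent to both
$x$ and $a$ in $G\setminus e$. If three of them avoided $S$, then
$(G\setminus e)-S$ would have a $K_{2,3}$ minor. Hence $h\ge3t$. Define
\[
S_0=\Bigl(S\setminus\bigcup\mathcal H\Bigr)\cup A,
\qquad\text{so that}\qquad |S_0|\le|S|-h+t.
\]
Let $C_1,\dots,C_m$ be the segments in $\mathcal H$ with both ends outside $S$, and
let $\mathcal H'$ consist of the other members of $\mathcal H$. Consider
$H=(G\setminus e)-S_0-\bigcup\mathcal H'$.

We check the hypotheses of Lemma~\ref{lem:exchange}. The graph
$H-(C_1\cup\dots\cup C_m)$ is a subgraph of $(G\setminus e)-S$, so it is
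outerplanar. By Observation~\ref{obs:pieces}, the ends $\ell_i,r_i$ of the segments
$C_i$ are distinct and lie in no piece. They are therefore present in this graph.
They are adjacent to $x$ there, because $e$ has an endpoint in the piece $C_0$. As
$A\subseteq S_0$, we have $N_H(C_i)\subseteq\{x,\ell_i,r_i\}$. Finally,
$H[C_i\cup\{x,\ell_i,r_i\}]$ is a subgraph of $G-Y$. The lemma thus gives a set $T$
with $|T|\le\lfloor h/2\rfloor$ such that $H-x-T$ is outerplanar.

Let $S'=S_0\cup\{x\}\cup T$. The graph $G-S'$ arises from $H-x-T$ by putting back
the pieces of $\mathcal H'$. Each of them has no ends or has an end in $S_0$, so it
has at most one neighbor in $G-S'$. Together with that neighbor it induces a
subgraph of $G-Y$. By Observation~\ref{obs:one}, $S'$ is a solution for $G$. Since
$\lceil h/2\rceil\ge\lceil3t/2\rceil\ge t+1$, we conclude that
\[
|S'|\le|S|-h+t+1+\lfloor h/2\rfloor=|S|+t+1-\lceil h/2\rceil\le|S|.\qedhere
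\]
\end{proof}

To apply the rule we use the matching argument behind the expansion lemma
of~\cite{Tho,FLMPS}.

\begin{lemma}\label{lem:degree}
Given a graph $G$, a solution $Y$, and a vertex $x\notin Y$ with
$\deg_G(x)>46|Y|$, one can find in polynomial time an edge $e$ incident with $x$
such that $\opd(G\setminus e)=\opd(G)$.
\end{lemma}
\begin{proof}
We have $\deg_{G-Y}(x)>45|Y|$, so there are more than $5|Y|$ pieces. Form a
bipartite graph on the pieces and five copies of each $y\in Y$, where a piece is
joined to all copies of its neighbors in $Y$. A maximum matching leaves some piece
$C_0$ unmatched. Let $\mathcal B$ be the set of pieces reachable from $C_0$ by
alternating paths, including $C_0$, and let $A$ be the set of their neighbors in
$Y$. Each copy of a vertex $a\in A$ is also reachable by an alternating path. As
the matching is maximum, this copy is matched, and its partner belongs to
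$\mathcal B\setminus\{C_0\}$. Taking these partners as the pieces $C_{a,i}$, we can
apply Reduction Rule~\ref{rule}, which is safe by Lemma~\ref{lem:safe}.
\end{proof}

\section{Encoding the instance with fewer vertices}\label{sec:encoding}

In this section we prove the following lemma, which will be applied to the output
of the quadratic kernel.

\begin{lemma}\label{lem:encode}
Suppose we are given an instance $(G,k)$ with $k\ge2$ in which $G$ has $\Oh(k^2)$
vertices and edges, together with a solution $X$ of size $\Oh(k)$. In
deterministic polynomial time one can construct an equivalent instance $(G',k')$
with $\Ot(k^{5/3})$ vertices, $\Ot(k^2)$ edges, and $k'\le|V(G')|$.
\end{lemma}

\subsection{Circuits with conflicts}\label{sec:tools}

\begin{definition}
A \emph{system} is a Boolean circuit of fan-in at most two together with a set of
\emph{conflicts}. A conflict is a pair of distinct nodes, where a node is an input
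or a gate. An assignment to the inputs is \emph{feasible} if the output is true
and no conflict consists of two true nodes.
\end{definition}

We can impose an implication $p\Rightarrow q$ by the conflict $\{p,\neg q\}$, using
one negation gate for all implications with the same $q$.

\begin{lemma}\label{lem:back}
Given a system with $N$ nodes and $M$ conflicts, one can construct in polynomial
time a graph $G'$ with $\Oh(N)$ vertices and $\Oh(N+M)$ edges, and an integer
$k'\le|V(G')|$, such that $\opd(G')\le k'$ if and only if the system has a feasible
assignment.
\end{lemma}
\begin{proof}
Take one variable per node. Express the behavior of the gates and the truth of the
output by $\Oh(N)$ clauses with at most three literals each. Build a graph $H$ as
follows. Each variable gets two adjacent vertices, one per truth value. Each clause
gets a clique with one vertex per literal, and this vertex is joined to the value
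that falsifies the literal. For each conflict we join the two vertices that stand
for the value true. If $t$ is the number of variables plus the number of clauses,
then $H$ has an independent set of size $t$ exactly when a feasible assignment
exists.

Obtain $G'$ by replacing each vertex of $H$ with a triangle and each edge with all
nine edges between the two triangles. Put $k'=|V(G')|-3t$. An independent set of
size $t$ in $H$ gives $t$ triangles that induce an outerplanar subgraph of $G'$.
Conversely, an induced outerplanar subgraph with at least $3t$ vertices is
$3$-colorable and so contains $t$ independent vertices. They come from $t$ distinct
and pairwise non-adjacent vertices of $H$.
\end{proof}

We use two results from complexity theory. The first lets us describe circuits by
algorithms. The second provides explicit dispersers with logarithmic seed length
and entropy loss, stated here in the language of graphs.

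\begin{theorem}[Gurevich and Shelah~\cite{GS}; see also~\cite{JMV}]\label{thm:ram}
Fix a nondeterministic random-access machine with words of logarithmic length.
Given $n\le T$, one can construct in time polynomial in $T$ a circuit with
$\Ot(T)$ nodes, among them $n$ main inputs and some auxiliary inputs, with the
following property. The machine can accept $w\in\{0,1\}^n$ within $T$ steps if and
only if the circuit accepts $w$ for some setting of the auxiliary inputs.
\end{theorem}

\begin{theorem}[Ta-Shma, Umans, and Zuckerman~\cite{TUZ}]\label{thm:disp}
There is an integer-valued function $\lambda=\lambda(n)$, polylogarithmic in $n$,
with the following property. For every power of two $M\le n$ one can construct, in
time polynomial in $n$, a bipartite graph with left side $[n]$ and right side $[M]$
in which all left degrees lie between $1$ and $\lambda$, and every set of at least
$\lambda M$ left vertices has at least $M/2$ neighbors.
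\end{theorem}

\paragraph{Registers}
Conflicts can store data. Let $g,p_1,\dots,p_n$ be nodes and let
$w_1,\dots,w_n\in\{0,1\}^b$ be fixed words. A \emph{register} consists of new inputs
$\rho_1,\dots,\rho_b$ and the gates $g\wedge\rho_i$ and $g\wedge\neg\rho_i$. We put
$p_j$ in conflict with $g\wedge\rho_i$ if the $i$-th bit of $w_j$ is $0$, and with
$g\wedge\neg\rho_i$ otherwise. These conflicts express exactly that
\[
\text{if $g$ and $p_j$ are true, then }\rho_1\cdots\rho_b=w_j.
\]
We say that $g$ \emph{enables} the register and that $p_j$ \emph{writes} $w_j$ into
it. A register costs $\Oh(b)$ nodes and at most $nb$ conflicts. Its content is
unconstrained when $g$ is false or all $p_j$ are false.

\begin{lemma}[Retrieval]\label{lem:fetch}
Let $p_1,\dots,p_n$ be nodes of a system, let $w_1,\dots,w_n\in\{0,1\}^b$, and let
$K,b\ge1$. In polynomial time one can add $\Ot(n+Kb)$ nodes and $\Ot(nb)$
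conflicts, where the new nodes include a \emph{check node} and nodes that encode a
list, so that the following hold.
\begin{enumerate}
\item If the check node is true and no new conflict is violated, then the list
consists of exactly the pairs $(j,w_j)$ for which $p_j$ is true, each appearing
once.
\item If at most $K$ of the $p_j$ are true, then the new inputs can be set so that
the check node is true and no new conflict is violated.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $K\le n$. For each power of two $M\le K$ take the graph of
Theorem~\ref{thm:disp}, and replace each right vertex by $4\lambda$ copies, called
\emph{slots}. Identify the left sides of these graphs. There are at most
$8\lambda K$ slots, and each $j\in[n]$ is adjacent to polylogarithmically many.

Let $I\subseteq[n]$ with $1\le|I|\le K$. If $|I|<\lambda$, then the graph for $M=1$
supplies $4\lambda$ slots adjacent to $I$. Otherwise choose the power of two $M$
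with $\lambda M\le|I|<2\lambda M$. Its graph supplies at least
$4\lambda\cdot M/2>|I|$ such slots. By Hall's theorem, every set of at most $K$
indices can be matched to slots.

For every index $j$ and adjacent slot $\sigma$, add an input $y_{j,\sigma}$. The
check node tests, for each $j$, that the number of true inputs $y_{j,\sigma}$ is one
if $p_j$ is true and zero otherwise. Each slot $\sigma$ gets a permanently enabled
register into which $y_{j,\sigma}$ writes $(j,w_j)$. It also gets a node computing
$\bigvee_jy_{j,\sigma}$, which tells whether $\sigma$ is occupied. The list consists
of the contents of the occupied slots. Two indices cannot use the same slot, as
they write different words, and this gives the first property. The second follows
from the matching. The registers take $\Ot(Kb)$ nodes and $\Ot(nb)$ conflicts, and
everything else takes $\Ot(n)$ nodes.
\end{proof}

\paragraph{Types}
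A \emph{boundaried graph} is a graph with a list of at most five distinct vertices,
its boundary. Two boundaried graphs with lists of equal length are \emph{glued} by
identifying corresponding boundary vertices in their disjoint union and merging
parallel edges. Two such graphs have the same \emph{type} if gluing any third one
to them yields two outerplanar graphs or two non-outerplanar graphs. Properties
definable in monadic second-order logic, such as outerplanarity, have only finitely
many types for each boundary size; see~\cite{Meta}. We fix a representative of each
type and, for any two types with the same boundary size, a graph that distinguishes
them. With this finite table, the type of a given graph can be computed by a
constant number of outerplanarity tests.

\subsection{Regions and chunks}

Let $G,k,X$ be as in Lemma~\ref{lem:encode}. We discard isolated vertices and put
$s=\lceil k^{1/3}\rceil$. The \emph{weight} of a vertex set is the sum of its
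degrees in $G$.

\begin{lemma}\label{lem:split}
One can find in polynomial time a set $Z\subseteq V(G)\setminus X$ of size
$\Oh(k^2/s)$ such that every component of $G-X-Z$ has weight at most $s$ and at
most four neighbors in $Z$.
\end{lemma}
\begin{proof}
Take a rooted tree decomposition of $G-X$ of width at most two. As long as
possible, choose a lowest node for which the uncharged vertices in the bags of its
subtree have weight more than $s$. Charge these vertices and add the bag of the
node to a set $Z_0$. There are at most $2|E(G)|/s$ rounds, so
$|Z_0|=\Oh(k^2/s)$.

Let $C$ be a component of $G-X-Z_0$. If no vertex of $C$ is ever charged, then $C$
has weight at most $s$. Otherwise consider the first round in which one is charged.
Since $C$ is connected and avoids the chosen bag, it is contained in the bags of
the subtree of one child of the chosen node. That child could not be chosen, so
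again $C$ has weight at most $s$. Now apply Lemma~\ref{lem:lca} to $G-X$ and $Z_0$.
\end{proof}

Put $L=X\cup Z$. A \emph{bridge} is a subgraph of $G$ that is either a single edge
with both endpoints in $L$, or is formed by all edges incident with one component
of $G-L$. Its vertices in $L$ are its \emph{attachments}. The bridges partition
$E(G)$, and each has at most $s$ edges and $s+1$ vertices.

By Lemma~\ref{lem:count} applied to $G-X$, and since $G[Z]$ has at most $2|Z|$
edges, at most $6|Z|$ bridges have two or more attachments in $Z$. Hence, if we
classify the bridges by their set of attachments in $Z$, there are at most $7|Z|+1$
classes. Split each class greedily into groups with at most $2s$ edges, all but one
of which have at least $s$ edges. The union of a group is a \emph{region}. There
are $\Oh(k^2/s)$ regions. A region $R$ has \emph{interior} $I(R)=V(R)\setminus L$
and \emph{base} $B(R)=V(R)\cap Z$. The interiors partition $V(G)\setminus L$, we
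have $|B(R)|\le4$, and every bridge of $R$ is attached to all of $B(R)$.

For distinct $x,y\in X$, let $c(x,y)$ be the number of bridges attached to both.
Order the bridges arbitrarily. For $x\in X$ and a bridge $\beta$ attached to $x$,
let $Q(x,\beta)$ be the set of those $y\in X\setminus\{x\}$ for which $\beta$ is the
first bridge attached to both $x$ and $y$. For fixed $x$ these sets are disjoint,
have size at most $s$, and cover all $y$ with $c(x,y)>0$. Merge the non-empty ones
greedily into sets of size at most $2s$, all but one of which have size at least
$s$. For each resulting set $Q$ we call $(x,Q)$ a \emph{chunk}. There are
$\Oh(k^2/s)$ chunks.

\begin{definition}
Let $S\subseteq V(G)$. A chunk $(x,Q)$ is \emph{active} for $S$ if $x\notin S$ and
$Q\not\subseteq S$. A region $R$ is \emph{active} for $S$ if at least one of the
following holds:
\begin{enumerate}
\item[(a)] $S$ intersects $I(R)$;
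\item[(b)] some bridge of $R$ has at least two attachments in $X\setminus S$;
\item[(c)] $B(R)\not\subseteq S$ and $R$ contains at least two vertices of
$X\setminus S$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:active}
For a solution $S$ of size at most $k$, there are at most $k+36|X|$ active regions
and at most $(s+1)(k+6|X|)$ active chunks.
\end{lemma}
\begin{proof}
Call a bridge \emph{intact} if it contains no vertex of $S\setminus L$. All but at
most $k$ bridges are intact. Lemma~\ref{lem:count} and the edge bound for the
outerplanar graph $G-S$ give the following.
\begin{itemize}
\item[$(*)$] For $W\subseteq L\setminus S$, at most $6|W|$ intact bridges have two
or more attachments in $W$.
\end{itemize}
In particular, at most $k+6|X|$ bridges have two or more attachments in
$X\setminus S$. If a chunk $(x,Q)$ is active, then $Q$ includes a non-empty set
$Q(x,\beta)$ for such a bridge $\beta$. The pair $(x,\beta)$ determines the chunk,
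and $\beta$ has at most $s+1$ attachments. This proves the bound on chunks.

At most $k$ regions satisfy (a). In the other regions all bridges are intact, so by
$(*)$ at most $6|X|$ of them satisfy (b). Now consider the regions $R$ that satisfy
(c) but not (a), and choose $z_R\in B(R)\setminus S$ for each. The set
$I(R)\cup\{z_R\}$ is connected, avoids $S$, and is adjacent to every vertex of
$V(R)\cap X$. Let $Z^*$ be the set of chosen vertices. For $z\in Z^*$, take the
union of the sets $I(R)\cup\{z\}$ with $z_R=z$. These unions are disjoint connected
sets in $G-S$, each with at least two neighbors in $X\setminus S$. So
$|Z^*|\le4|X|$ by Lemma~\ref{lem:count}. Each region under consideration contains an
intact bridge attached to $z_R$ and to a vertex of $X\setminus S$. Applying $(*)$
to $W=Z^*\cup(X\setminus S)$ shows that there are at most $30|X|$ such regions.
\end{proof}

\subsection{Verifying a solution}

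For a region $R$, a non-empty set $B\subseteq B(R)$, and $x\in V(R)\cap X$, define
\[
J(R,B,\bot)=R[I(R)\cup B]\qquad\text{and}\qquad J(R,B,x)=R[I(R)\cup B\cup\{x\}].
\]
The boundary of the first graph lists $B$ in a fixed order. The boundary of the
second lists $B$ in the same order and then $x$. Let $\tau_\bot(R,B)$ be the type of
$J(R,B,\bot)$, and let $\mathcal T(R,B)$ be the set of types of the graphs
$J(R,B,x)$ over all $x\in V(R)\cap X$. Both take $\Oh(1)$ bits to store.

\begin{proof}[Proof of Lemma~\ref{lem:encode}]
We build a system that has a feasible assignment if and only if $\opd(G)\le k$.

\smallskip\noindent\emph{Construction.}
There is an input $u_v$ for each $v\in L$. We write $U$ for the set of $v$ with
$u_v$ true; these are the vertices of $L$ that are kept. There is an input $o_R$ for
each region $R$. We call $R$ \emph{open} if $o_R$ is true, and \emph{closed}
otherwise. We add four components.
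\begin{enumerate}
\item[(C1)] By Lemma~\ref{lem:fetch} with $K=k+36|X|$, retrieve the open regions.
The word of a region lists its bridges with their edges.
\item[(C2)] For each chunk $(x,Q)$, add an input $q_{x,Q}$ and the implications
$u_y\Rightarrow q_{x,Q}$ for $y\in Q$. By Lemma~\ref{lem:fetch} with
$K=(s+1)(k+6|X|)$, retrieve the chunks for which $u_x\wedge q_{x,Q}$ is true. The
word of a chunk lists $x$ and the pairs $(y,c(x,y))$ for $y\in Q$.
\item[(C3)] For each region $R$ and each $x\in V(R)\cap X$ such that
$R[I(R)\cup\{x\}]$ is not outerplanar, add the implication $u_x\Rightarrow o_R$.
\item[(C4)] For each region $R$ and each non-empty $B\subseteq B(R)$, add a register
that is enabled exactly when $R$ is closed and $U\cap B(R)=B$. It holds a pair
consisting of an element of $X\cup\{\bot\}$ and a type. For each $x\in V(R)\cap X$,
the node $u_x$ writes into it the pair formed by $x$ and the type of $J(R,B,x)$.
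\end{enumerate}
The following nondeterministic verifier receives the values of all $u_v$ and $o_R$,
the two lists, and the registers of (C4). It also receives, as constants, the sets
$X$, $Z$, and $B(R)$ and all values $\tau_\bot(R,B)$ and $\mathcal T(R,B)$.
\begin{enumerate}
\item[(V1)] Guess a set $S_1$ of interior vertices of open regions. Check that
$S=(L\setminus U)\cup S_1$ has size at most $k$.
\item[(V2)] For a bridge $\beta$, let $a_\beta$ be its number of attachments in
$U\cap X$. Check that
\[
\sum_{\text{retrieved }(x,Q)}\ \sum_{y\in Q\cap U}c(x,y)
=\sum_{\beta\text{ in an open region}}a_\beta(a_\beta-1).
\]
\item[(V3)] Start with the union $G^*$ of the vertex set $U$ and the graphs $R-S$
for open $R$. For each closed $R$ with $B:=U\cap B(R)\ne\emptyset$, read the
register of $(R,B)$. If it holds $(\bot,\tau_\bot(R,B))$, glue the representative of
this type to $G^*$ along $B$. If it holds $(x^*,\tau)$ with $x^*\in U\cap X$ and
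$\tau\in\mathcal T(R,B)$, glue the representative of $\tau$ along $B$ and $x^*$.
Otherwise reject.
\item[(V4)] Check that the final graph $G^*$ is outerplanar.
\end{enumerate}
Turn the verifier into a circuit by Theorem~\ref{thm:ram}. The output of the system
is the conjunction of the output of this circuit and the two check nodes.

\smallskip\noindent\emph{Size.}
Both retrievals concern $\Oh(k^2/s)$ words, padded to length $\Ot(s)$, and both have
$K=\Oh(ks)$. They cost $\Ot(k^2/s+ks^2)$ nodes and $\Ot(k^2)$ conflicts. There are
$\Oh(k^2)$ implications. There are $\Oh(k^2/s)$ registers in (C4), each with
$\Oh(\log k)$ bits and $\Oh(s)$ writers. The graph $G^*$ has $\Oh(k^2/s+ks)$ vertices
and edges, so the verifier has input length and running time $\Ot(k^2/s+ks^2)$. In
total the system has $\Ot(k^{5/3})$ nodes and $\Ot(k^2)$ conflicts, and it can be
built in polynomial time.

\smallskip\noindent\emph{From a feasible assignment to a solution.}
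Take an accepting run of the verifier, and let $S$ be the set from (V1). By (C2),
every chunk $(x,Q)$ with $x\in U$ and $Q\cap U\ne\emptyset$ is retrieved, and no
chunk with $x\notin U$ is. So the left side of (V2) is the sum of $c(x,y)$ over all
ordered pairs of distinct vertices of $U\cap X$. By double counting, it equals the
sum of $a_\beta(a_\beta-1)$ over \emph{all} bridges. Thus (V2) says that
$a_\beta\le1$ for every bridge in a closed region.

Consider a closed region $R$ with $B=U\cap B(R)\ne\emptyset$. Note that $S$ avoids
$I(R)$. If $R$ contains a vertex $x\in U\cap X$, then the register holds $x$ and the
type of $J(R,B,x)$. In particular $x$ is unique, and $R-S=J(R,B,x)$. We replace the
representative in $G^*$ by this graph. If $R$ contains no such vertex, then
$R-S=J(R,B,\bot)$. By (V3), the representative used for $R$ has the type of
$J(R,B,x')$ for some $x'\in(V(R)\cap X)\cup\{\bot\}$. We replace it by this graph,
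glued along the same vertices. Whatever $x'$ is, the inserted graph contains $R-S$.
Making these replacements one at a time preserves outerplanarity. Hence the union of
$U$ and the graphs $R-S$, over all regions that are open or have
$U\cap B(R)\ne\emptyset$, is outerplanar.

It remains to add $\beta-S$ for each bridge $\beta$ of a closed region $R$ with
$U\cap B(R)=\emptyset$. Since $a_\beta\le1$, this graph shares at most one vertex
with the rest. It is outerplanar: if $a_\beta=0$ it is a subgraph of $G-X$, and if
$a_\beta=1$ this follows from (C3). By Observation~\ref{obs:one}, $G-S$ is
outerplanar, and so $\opd(G)\le k$.

\smallskip\noindent\emph{From a solution to a feasible assignment.}
Let $S$ be a solution of size at most $k$. Put $U=L\setminus S$, open exactly the
active regions, and make $q_{x,Q}$ true exactly when $Q\not\subseteq S$. The chunks
to be retrieved are then the active ones. By Lemma~\ref{lem:active}, both retrievals
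can be satisfied. The implications of (C3) hold: if $x\notin S$ and
$R[I(R)\cup\{x\}]$ is not outerplanar, then $R$ satisfies (a).

Let $R$ be closed with $B=U\cap B(R)\ne\emptyset$. As $R$ satisfies neither (a) nor
(c), we have $R-S=J(R,B,x)$, where $x$ is the unique vertex of $R$ in $U\cap X$, or
$x=\bot$ if there is none. Set the register of $(R,B)$ to $x$ and the type of this
graph. This respects (C4), and the verifier does not reject in (V3).

By (a), the verifier can guess $S_1=S\setminus L$. By (b), every bridge with
$a_\beta\ge2$ lies in an open region, so the double count above gives (V2). Finally,
$G^*$ arises from a subgraph of $G-S$ by replacing boundaried graphs with others of
the same type, so (V4) succeeds.

\smallskip
Applying Lemma~\ref{lem:back} to the system completes the proof.
\end{proof}

\section{Wrapping up}\label{sec:wrap}

Once the vertices of a solution have small degree, the rest of the graph can be
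shrunk as in~\cite{DJW}.

\begin{lemma}\label{lem:shrink}
Given a graph $G$ and a solution $X$ whose vertices have degree at most $\Delta$,
one can in polynomial time either find a proper minor $G'$ of $G$ with
$\opd(G')=\opd(G)$, or conclude that $G$ has $\Oh(|X|(\Delta+1))$ vertices and
edges.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:lca} to $G-X$ and $N_G(X)$ to get a set $Z$ with
$|Z|\le6|X|\Delta$. A component $C$ of $G-X-Z$ has no neighbor in $X$. Hence
$|N_G(C)|\le4$ and $G[N_G[C]]$ is outerplanar. If $|N_G(C)|\le1$, we delete $C$,
which preserves $\opd(G)$ by Observation~\ref{obs:one}. If $|C|>c_0$, we apply
Lemma~\ref{lem:prot}. If neither case occurs for any component, then by
Lemma~\ref{lem:count} there are at most $4|Z|$ components. Thus
$|V(G)|\le|X|+(1+4c_0)|Z|$ and $|E(G)|\le|X|\Delta+2|V(G)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We run the following steps on the current instance $(G,k)$, and restart whenever
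it changes.
\begin{enumerate}
\item Compute a solution $X$ by Lemma~\ref{lem:apx}(1). If $|X|>40k$, then
$\opd(G)>k$. In this case output $(F,0)$, where $F\in\{K_4,K_{2,3}\}$ is a minor
of~$G$.
\item For each $x\in X$, apply Lemma~\ref{lem:apx}(2) to $G-(X\setminus\{x\})$. If
it reports that every solution of size at most $k$ contains $x$, then the same
holds in $G$, and we continue with $(G-x,k-1)$. Otherwise, its output together with
$X\setminus\{x\}$ is a solution $Y_x$ for $G$ with $x\notin Y_x$ and $|Y_x|\le43k$.
\item If some $x\in X$ has degree more than $46\cdot43k=1978k$, remove an edge by
applying Lemma~\ref{lem:degree} to $Y_x$ and $x$.
\item Apply Lemma~\ref{lem:shrink} with $\Delta=1978k$. If it returns a proper
minor, continue with that minor. Otherwise output $(G,k)$.
\end{enumerate}
Every restart passes to a proper minor, so the running time is polynomial. The
parameter stays non-negative, since $X\ne\emptyset$ in Step~2 implies $k\ge1$. A
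graph output in Step~4 has $\Oh(k^2)$ vertices and edges.

Steps~3 and~4 change neither $k$ nor $\opd(G)$. Suppose that Step~2 deletes $x$. If
$\opd(G)\le k$, then every minimum solution contains $x$, so
$\opd(G-x)=\opd(G)-1$. If $\opd(G)>k$, then $\opd(G-x)>k-1$. Thus the answer is
preserved throughout, and on yes-instances so is the difference $k-\opd(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Run the algorithm above. If it stops in Step~1 or its output has $k'\le1$, then the
output has constant size. Otherwise we have an equivalent instance $(G',k')$ with
$2\le k'\le k$ and $\Oh(k'^2)$ vertices and edges, together with a solution of size
at most $40k'$. Apply Lemma~\ref{lem:encode} to it.
\end{proof}

We turn to the size of obstructions.

\begin{proof}[Proof of Corollary~\ref{cor:obs}]
Let $G$ be a $k$-obstruction. Deleting one vertex gives a proper minor, so
$\opd(G)=k+1$. Let $xy$ be any edge and let $S$ be a solution of size at most $k$
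for $G\setminus xy$. Then $x\notin S$, as otherwise $S$ would be a solution for $G$.
So $S\cup\{y\}$ is a solution for $G$ that avoids $x$. No edge of $G$ can be removed
without lowering $\opd(G)$, and therefore Lemma~\ref{lem:degree} gives
$\deg_G(x)\le46(k+1)$. Now apply Lemma~\ref{lem:shrink} to a minimum solution. It
cannot return a proper minor, so $G$ has $\Oh(k^2)$ vertices and edges.

For the lower bound, let $G_k$ consist of $k+2$ \emph{branch vertices} and, for each
pair of them, three new vertices adjacent to exactly that pair. A solution that
keeps $r$ branch vertices must contain a new vertex for each pair of these. Its size
is thus at least $k+2-r+\binom r2\ge k+1$.

Every edge of $G_k$ joins a branch vertex $u$ to a new vertex of some pair
$\{u,v\}$. Deleting or contracting it makes the copy of $K_{2,3}$ for this pair
outerplanar. If we then delete the other $k$ branch vertices, we are left with this
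outerplanar graph and some vertices of degree at most one. Since $G_k$ has no
isolated vertices and $\opd$ does not increase under taking minors, every proper
minor of $G_k$ has a solution of size at most $k$. Hence $G_k$ is a $k$-obstruction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By~\cite{FVS}, \FVS{} has no deterministic polynomial-time compression into
$o(k^2\log k)$ bits unless $\collapse$. Given an instance $(H,k)$ of that problem,
obtain $G$ by replacing every edge $uv$ with two new vertices adjacent to $u$ and
$v$. If $H-S$ is a forest, then each block of $G-S$ is a vertex, an edge, or a
$4$-cycle, so $S$ is a solution for $G$. Conversely, let $S'$ be a solution for $G$,
and obtain $S$ by replacing each new vertex in $S'$ with one of its neighbors. A
cycle in $H-S$ would give a $K_{2,3}$ minor in $G-S'$. So $\opd(G)\le k$ if and only
if $(H,k)$ is a yes-instance, and the bound on compressions transfers.

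Finally, consider a kernel with $o(k^2)$ edges. After removing isolated vertices and
capping the parameter at the number of vertices, its output can be written with
$o(k^2\log k)$ bits.
\end{proof}

\section{Conclusion}

We have shown that \OPD{} has a kernel with $\Oh(k^2)$ vertices and edges. Up to
constant factors, this determines the optimal number of edges and bits, assuming
$\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. The size of the largest obstructions is
determined up to a constant factor without any assumption. Our constants are large,
mainly because of the constant $c_0$ in Lemma~\ref{lem:prot}.

The optimal number of vertices remains open. A kernel that outputs a minor and keeps
the parameter unchanged needs $\Omega(k^2)$ vertices, since it cannot shrink the
obstruction $G_k$. Without these restrictions $\Ot(k^{5/3})$ vertices suffice, and we
do not claim that the exponent $5/3$ is best possible. It would also be interesting
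to know whether a subquadratic number of vertices can be reached with $k'\le k$.

\end{document}
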